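\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\NW}{NW}
\DeclareMathOperator{\Rec}{R}
\DeclareMathOperator{\Crec}{CR}

\begin{document}
\title[Limit sets and nilpotency via compactness]{Limit sets and nilpotency
of algebraic cellular automata via countable compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
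\subjclass[2020]{37B15, 14A10, 37B10, 68Q80}
\keywords{Algebraic cellular automaton, algebraic sofic subshift, limit set,
nilpotency, countable compactness}
\begin{abstract}
Let $G$ be a group and let $\tau$ be an algebraic cellular automaton on an
algebraic sofic subshift over $G$. Under any one of three natural hypotheses,
Ceccherini-Silberstein, Coornaert, and Phung proved that $\tau$ is nilpotent
exactly when its limit set is a singleton, and they gave further criteria for
mixing subshifts. We derive their three main theorems from one elementary
compactness statement, proved here from basic facts on varieties. The argument
also yields more: over any infinite group, and on a mixing subshift, $\tau$ is
nilpotent as soon as all configurations in its limit set are periodic.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the main
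results of Ceccherini-Silberstein, Coornaert, and Phung \cite{ccp} on limit
sets and nilpotency of cellular automata whose alphabet is an algebraic variety.

Limit sets entered the theory of cellular automata with Wolfram
\cite{wolfram}. Over a finite alphabet, their relation with nilpotency was
studied by Culik, Pachl, and Yu \cite{cpy} and by Guillon and Richard
\cite{gr}, among others, and the basic tool is compactness of the configuration
space. This tool is lost when the alphabet is infinite. Gromov \cite{gromov}
showed that algebraic geometry can make up for the loss, and his approach was
developed in \cite{csc}, \cite{ccp-2019}, \cite{phung}, and~\cite{ccp}.

We begin with the terminology, which is that of \cite{ccp}. The \emph{limit
set} of a map $f \colon X \to X$ is
$\Omega(f) \coloneqq \bigcap_{n \geq 1} f^n(X)$. The map $f$ is \emph{stable}
if $f^{n+1}(X) = f^n(X)$ for some $n \geq 1$, and \emph{nilpotent} if $f^n(X)$
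is a singleton for some $n \geq 1$. It is \emph{pointwise nilpotent} if there
is $z \in X$ such that, for each $x \in X$, we have $f^n(x) = z$ for all large
$n$.

Let $G$ be a group and $A$ a set. The set $A^G$ of \emph{configurations}
carries the product of the discrete topologies and the action
$(gx)(h) \coloneqq x(g^{-1}h)$. We write $\Fix(H)$ for the set of
configurations fixed by a subgroup $H$, and we call a configuration
\emph{periodic} if its $G$-orbit is finite. A \emph{subshift} is a
$G$-invariant subset of $A^G$, not necessarily closed. It is
\emph{topologically mixing} if any two nonempty relatively open subsets $O,O'$
satisfy $O \cap gO' \neq \varnothing$ for all but finitely many $g \in G$. It
is \emph{of finite type} if it has the form
\[
\Sigma(D,P) \coloneqq \{x \in A^G : (g^{-1}x)\vert_D \in P
\text{ for all } g \in G\}
\]
with $D \subset G$ finite and $P \subset A^D$ arbitrary.

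Let $K$ be an algebraically closed field. A \emph{variety} is a reduced
$K$-scheme of finite type, and subvarieties are closed. Let $U,V$ be varieties
and put $B \coloneqq U(K)$ and $A \coloneqq V(K)$.

\begin{definition}
A map $\rho \colon B^G \to A^G$ is an \emph{algebraic cellular automaton} if
there are a finite \emph{memory set} $M \subset G$ and a \emph{local map}
$\mu \colon B^M \to A$, induced by a morphism $U^M \to V$, such that
$\rho(u)(g) = \mu((g^{-1}u)\vert_M)$ for all $u \in B^G$ and $g \in G$.
\end{definition}

\begin{definition}
An \emph{algebraic sofic subshift} is a set
$\Sigma = \rho(\Sigma') \subset A^G$, where $\rho \colon B^G \to A^G$ is an
algebraic cellular automaton and $\Sigma' = \Sigma(D,W(K)) \subset B^G$ for a
finite set $D \subset G$ and a subvariety $W \subset U^D$. A map
$\tau \colon \Sigma \to \Sigma$ is an \emph{algebraic cellular automaton} if it
is the restriction of an algebraic cellular automaton
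$\widetilde\tau \colon A^G \to A^G$.
\end{definition}

With this notation, the three hypotheses of \cite{ccp} read as follows:
\begin{enumerate}[(H1)]
\item $K$ is uncountable;
\item $U$ and $V$ are complete;
\item $U$ and $V$ are algebraic groups, $W$ is an algebraic subgroup of $U^D$,
and the local maps of $\rho$ and $\widetilde\tau$ are induced by homomorphisms
of algebraic groups.
\end{enumerate}

A point $x \in \Sigma$ lies in $\Per(\tau)$ if $\tau^k(x) = x$ for some
$k \geq 1$. It lies in the \emph{recurrent set} $\Rec(\tau)$ (resp.\ the
\emph{non-wandering set} $\NW(\tau)$) if each neighborhood $O$ of $x$ in
$\Sigma$ contains $\tau^k(x)$ (resp.\ meets $\tau^k(O)$) for some $k \geq 1$.
It lies in the \emph{chain-recurrent set} $\Crec(\tau)$ if, for each finite
$E \subset G$, there is an \emph{$E$-chain} $x = x_0, x_1, \dots, x_k = x$ in
$\Sigma$, meaning that $k \geq 1$ and $\tau(x_i) = x_{i+1}$ on $E$ for
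$0 \leq i < k$.

The first two statements are Theorems~1.3 and~1.4 of \cite{ccp}.

\begin{theorem}
\label{t:limit}
Let $G$ be a group, $\Sigma \subset A^G$ an algebraic sofic subshift, and
$\tau \colon \Sigma \to \Sigma$ an algebraic cellular automaton. Under any one
of {\rm (H1), (H2), (H3)}, we have:
\begin{enumerate}[\rm (i)]
\item the subshift $\Omega(\tau)$ is closed in $A^G$;
\item $\tau(\Omega(\tau)) = \Omega(\tau)$;
\item $\Per(\tau) \subset \Rec(\tau) \subset \NW(\tau) \subset \Crec(\tau)
\subset \Omega(\tau)$;
\item under {\rm (H2)} or {\rm (H3)}, $\tau$ is stable whenever $\Omega(\tau)$
is of finite type;
\item if $H$ is a subgroup of $G$ and $\Fix(H)$ meets $\Sigma$, then $\Fix(H)$
meets $\Omega(\tau)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{t:singleton}
In the setting of Theorem~\ref{t:limit}, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\tau$ is nilpotent;
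\item $\Omega(\tau)$ is a singleton.
\end{enumerate}
\end{theorem}

For finite alphabets, this criterion goes back to \cite[Theorem~3.5]{cpy}.
Mixing allows one to weaken condition (b).

\begin{theorem}
\label{t:mixing}
In the setting of Theorem~\ref{t:limit}, suppose that $G$ is infinite and that
$\Sigma$ is nonempty and topologically mixing. Then the following are
equivalent:
\begin{enumerate}[\rm (a)]
\item $\tau$ is nilpotent;
\item $\tau$ is pointwise nilpotent;
\item $\Omega(\tau)$ is finite;
\item all configurations in $\Omega(\tau)$ are periodic and
$\{x(1_G) : x \in \Omega(\tau)\}$ is finite;
\item all configurations in $\Omega(\tau)$ are periodic.
\end{enumerate}
\end{theorem}

Theorem~1.5 of \cite{ccp} is the equivalence of (a), (b), (c) and, for finitely
generated $G$, of (d). Condition (e) appears there only for finite alphabets
and finitely generated groups. Thus Theorem~\ref{t:mixing} removes two
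finiteness assumptions from that result.

To our knowledge, the proofs in \cite{ccp} are the only ones available in this
generality; the simpler treatment in \cite{ccp-linear} concerns the linear
case. They rest on a space-time inverse system, whose terms are the sets of
finite patterns that extend to $\Sigma$. One first has to determine the
geometry of these sets, which under (H1) are only known to be countable
intersections of constructible sets. One then establishes a closed image
theorem and a descending chain characterization of subshifts of finite type.
Finally, Theorem~1.5 is reduced to finite alphabets, where a theorem of Ballier
\cite[Theorem~5.8]{ballier}, \cite[Theorem~1.4]{ms} is invoked.

None of these steps is needed here. Our strategy is to treat as unknowns both a
configuration $x$ and, for every $n$, a preimage of $x$ under
$\tau^n \circ \rho$. The relation $x \in \Omega(\tau)$ then becomes a system of
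algebraic conditions, each in finitely many unknowns. A countable system of
this kind is solvable once its finite subsystems are, and this remains true
when a single inequation is added (Proposition~\ref{p:compact}). Each assertion
above follows by writing down a suitable system.

Several ingredients are borrowed. Lemmas~\ref{l:finite} and~\ref{l:countable}
are a version of the Mittag-Leffler argument in \cite[Section~4]{csc} and
\cite[Proposition~4.2]{phung}; see also \cite{stone}. Under (H1) they express
the $\aleph_1$-saturation of $K$ \cite[Section~4.3]{marker}, and under (H3) we
use the coset topology of Hochschild and Mostow \cite{hm}. The decomposition
along cosets is the restriction technique of \cite[Section~2.5]{ccp}. The
treatment of pointwise nilpotency is the Baire category argument of
\cite[Proposition~2]{gr} and \cite[Appendix]{ccp}. Lemma~\ref{l:fg} adapts the
horoball argument of Meyerovitch and Salo \cite[Section~3]{ms}, whose key step
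they attribute to Donoso, Durand, Maass, and Petite, following Boyle and Lind
\cite{bl}. All these ingredients are proved below. The only results we quote
are the textbook facts listed in Section~\ref{s:varieties}.

\section{Preliminaries}

\subsection{Notation}
Until the end of Section~\ref{s:mixing}, we keep the notation of
Theorem~\ref{t:limit} and fix one of the three hypotheses. Choose a finite set
$M \subset G$ containing $1_G$, $D$, and memory sets of $\rho$ and
$\widetilde\tau$. Let $F$ be the subgroup generated by $M$. For
$n \in \N = \{0,1,\dots\}$, put
\[
\varphi_n \coloneqq \widetilde\tau^{\,n} \circ \rho, \qquad
\Sigma_n \coloneqq \tau^n(\Sigma) = \varphi_n(\Sigma'), \qquad
\Omega \coloneqq \Omega(\tau) = \bigcap_{n \in \N} \Sigma_n .
\]
The maps $\varphi_n$ and $\tau$ are continuous and $G$-equivariant, and
$\varphi_n(u)(g)$ depends only on $u\vert_{gM^{n+1}}$. The $\Sigma_n$ form a
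decreasing sequence of subshifts, and $\tau(\Omega) \subset \Omega$.

\subsection{Algebraic varieties}
\label{s:varieties}
We identify a variety with its set of $K$-points. A subset is
\emph{constructible} if it is a Boolean combination of Zariski closed sets. We
use the following facts (see \cite{borel}, \cite{ega}, \cite{liu}).
\begin{itemize}
\item The Zariski topology is Noetherian.
\item The diagonal of a variety is locally closed. It is closed for complete
varieties and for algebraic groups.
\item Morphisms send constructible sets to constructible sets (Chevalley).
\item Morphisms between complete varieties send closed sets to closed sets.
\item Homomorphisms of algebraic groups send closed subgroups to closed
subgroups.
\end{itemize}

Consider finite products of copies of $A$ and $B$, each with the Zariski
topology of the product variety. A map between two such products is
\emph{admissible} if it is induced by a morphism, which under (H3) is required
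to be a homomorphism. Coordinate projections are admissible. So is the local
map of $\varphi_n$, being a composite of admissible maps.

\begin{definition}
A subset of a finite product is \emph{tame} if it is constructible, under (H1);
closed, under (H2); a finite (possibly empty) union of left cosets of closed
subgroups, under (H3).
\end{definition}

\begin{lemma}
\label{l:tame}
Singletons, the set $W(K)$, and the diagonal of $A \times A$ are tame. Tame
sets are preserved by finite unions and intersections, and by images and
preimages under admissible maps.
\end{lemma}

\begin{proof}
This follows from the facts above. Under (H3), note in addition that the
intersection of two left cosets, as well as the preimage of a left coset under
a homomorphism, is either empty or a left coset.
\end{proof}

\subsection{Chain-recurrent points}

\begin{lemma}
\label{l:chain}
For every $n \in \N$, we have
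$\NW(\tau) \subset \Crec(\tau) \subset \overline{\Sigma_n}$, the closure being
taken in $A^G$.
\end{lemma}

\begin{proof}
Let $E \subset G$ be finite. If $x \in \NW(\tau)$, there are $y \in \Sigma$ and
$k \geq 1$ such that $y = x = \tau^k(y)$ on $EM$. Then
$x, \tau(y), \dots, \tau^{k-1}(y), x$ is an $E$-chain.

If $x \in \Crec(\tau)$, take an $EM^n$-chain $x = x_0, \dots, x_k = x$. By
repeating it, we may assume that $k \geq n$. Induction on $j \leq n$ gives
$\tau^j(x_{k-n}) = x_{k-n+j}$ on $EM^{n-j}$. Hence $x$ agrees on $E$ with
$\tau^n(x_{k-n}) \in \Sigma_n$.
\end{proof}

\subsection{Restriction to cosets}

\begin{lemma}
\label{l:splice}
Suppose that $x \in A^G$ agrees, on each left coset of $F$, with some element
of $\Omega$. Then $x \in \Omega$.
\end{lemma}

\begin{proof}
Fix $n$. For each left coset $c$ of $F$, choose $u_c \in \Sigma'$ with
$\varphi_n(u_c) = x$ on $c$, and let $u \in B^G$ agree with $u_c$ on each $c$.
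Since $gD$ and $gM^{n+1}$ lie in $gF$ for every $g \in G$, we get
$u \in \Sigma'$ and $\varphi_n(u) = x$. Thus $x \in \Sigma_n$.
\end{proof}

\section{Countable intersections of tame sets}
\label{s:compact}

\begin{lemma}
\label{l:finite}
Let $T_0 \supset T_1 \supset \cdots$ be tame subsets of a finite product $X$.
Let $P \subset X$ be any subset, assumed constructible under {\rm (H1)}. If
every $T_n$ meets $P$, then so does $\bigcap_n T_n$.
\end{lemma}

\begin{proof}
Under (H2) or (H3), the sets $T_n$ are closed, so the sequence stabilizes.

Assume (H1) and cover $X$ by finitely many affine open sets. One of them meets
infinitely many, hence all, of the sets $T_n \cap P$. It therefore suffices to
show that nonempty constructible subsets $Z_0 \supset Z_1 \supset \cdots$ of
$K^d$ have a common point. This is clear for $d = 0$. For $d \geq 1$, the
projections of the $Z_n$ to the first coordinate are nonempty and decreasing,
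and each is finite or cofinite by Chevalley's theorem. As $K$ is uncountable,
they share a point $a$. Now apply induction on $d$ to the sets
$Z_n \cap (\{a\} \times K^{d-1})$.
\end{proof}

Let now $X = \prod_{i \in I} X_i$, where $I$ is any set and each $X_i$ is $A$
or $B$. For $C \subset X$ and $E \subset I$, write
$C_E \coloneqq \{x\vert_E : x \in C\}$. A \emph{cylinder} with \emph{window}
$E$ is a set $\{x \in X : x\vert_E \in P\}$, where $E$ is finite and
$P \subset \prod_{i \in E} X_i$. It is \emph{tame} (resp.\
\emph{constructible}) if $P$ can be chosen tame (resp.\ constructible). By a
\emph{test cylinder} we mean a constructible cylinder under (H1), and an
arbitrary cylinder under (H2) or (H3).

Windows may be enlarged at will. By Lemma~\ref{l:tame}, finite unions and
intersections of tame cylinders are therefore tame cylinders, and $C_E$ is tame
whenever $C$ is a tame cylinder and $E$ is finite. By the same lemma, an
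equation $\alpha(x\vert_E) = \beta(x\vert_E)$ defines a tame cylinder if
$\alpha$ is an admissible map to $A$ and $\beta$ is admissible or constant.

\begin{lemma}
\label{l:countable}
Suppose that $I$ is countable. Let $C_0, C_1, \ldots \subset X$ be tame
cylinders and let $Q \subset X$ be a test cylinder. If $Q$ meets
$C_0 \cap \dots \cap C_n$ for every $n$, then $Q$ meets $\bigcap_n C_n$.
\end{lemma}

\begin{proof}
We may assume that $(C_n)$ is decreasing. Write
$Q = \{x : x\vert_{E_0} \in P\}$, and exhaust $I$ by finite sets
$E_0 \subset E_1 \subset \cdots$. Lemma~\ref{l:finite} gives
$p_0 \in P \cap \bigcap_n (C_n)_{E_0}$. Suppose that
$p_k \in \bigcap_n (C_n)_{E_k}$ has been chosen. The sets
\[
\{p \in (C_n)_{E_{k+1}} : p\vert_{E_k} = p_k\}, \qquad n \in \N,
\]
are tame, nonempty, and decreasing. By Lemma~\ref{l:finite}, they have a common
element $p_{k+1}$. The point $x \in X$ that extends all the $p_k$ belongs to
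$Q$. It belongs to each $C_n$ as well, because some $E_k$ is a window of $C_n$.
\end{proof}

Here is the statement from which the three theorems will be read off. It holds
for groups of any cardinality.

\begin{proposition}
\label{p:compact}
Let $\TT$ be a countable family of subsets of $A^G$, each of which is a tame
cylinder or one of the sets $\Sigma_n$. Let $Q \subset A^G$ be a test cylinder,
for instance $Q = A^G$. If every finite subfamily of $\TT$ has a common point
in $Q$, then $\TT$ has a common point in $Q$.
\end{proposition}

\begin{proof}
Let $J \coloneqq \{n : \Sigma_n \in \TT\}$. Choose a countable subgroup
$L \subset G$ that contains $M$, a window of $Q$, and a window of each tame
cylinder in $\TT$. In the unknowns $x \in A^L$ and $u_n \in B^L$ ($n \in J$),
consider the conditions defining the tame cylinders in $\TT$, imposed on $x$,
together with
\begin{equation}
\label{e:system}
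(g^{-1}u_n)\vert_D \in W(K), \qquad \varphi_n(u_n)(g) = x(g)
\qquad (n \in J,\ g \in L).
\end{equation}
These make sense because $M \subset L$, and they define countably many tame
cylinders in the countable product $A^L \times (B^L)^J$.

Any finitely many of them can be satisfied along with the condition defining
$Q$. Indeed, take a point of $Q$ in the finitely many members of $\TT$
involved, take a $\varphi_n$-preimage of it in $\Sigma'$ for each $n$ involved,
and restrict to $L$; the other $u_n$ are arbitrary. By
Lemma~\ref{l:countable}, all the conditions can be satisfied at once, along
with the one defining $Q$.

Extend such a solution to $G$ by $x(tg) \coloneqq x(g)$ and
$u_n(tg) \coloneqq u_n(g)$, where $g \in L$ and $t$ runs through a set of
representatives, containing $1_G$, for the left cosets of $L$. Then
\eqref{e:system} holds for all $g \in G$, so $x \in \Sigma_n$ for all
$n \in J$. Moreover, $x$ lies in $Q$ and in every tame cylinder of $\TT$.
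\end{proof}

\begin{corollary}
\label{c:stable}
Suppose that $\Omega = \Sigma(E,P)$, with $E \subset G$ finite and
$P \subset A^E$. Under {\rm (H1)}, suppose also that $P$ is constructible. Then
$\Sigma_n = \Omega$ for all large $n$.
\end{corollary}

\begin{proof}
The test cylinder $Q \coloneqq \{x : x\vert_E \notin P\}$ misses
$\Omega = \bigcap_n \Sigma_n$. By Proposition~\ref{p:compact}, it misses
$\Sigma_n$ for all large $n$. Since $\Sigma_n$ is $G$-invariant, this means
that $\Sigma_n \subset \Sigma(E,P) = \Omega$.
\end{proof}

\section{Proof of Theorem~\ref{t:limit}}

Put $\Lambda \coloneqq \bigcap_n \overline{\Sigma_n}$. We claim that
$\Lambda \subset \tau(\Omega)$. Let $y \in \Lambda$ and let $c$ be a left coset
of $F$. Consider the countable family formed by all the $\Sigma_n$ and the tame
cylinders
\[
\{x \in A^G : \widetilde\tau(x)(g) = y(g)\}, \qquad g \in c.
\]
Its finite subfamilies have common points, since $y$ lies in the closure of
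$\tau(\Sigma_n) = \Sigma_{n+1}$ for every $n$. Proposition~\ref{p:compact}
gives $x_c \in \Omega$ with $\tau(x_c) = y$ on $c$. Let $x \in A^G$ agree with
$x_c$ on each coset $c$. Then $x \in \Omega$ by Lemma~\ref{l:splice}, and
$\tau(x) = y$ because $M \subset F$. This proves the claim, and therefore
\[
\Omega \subset \Lambda \subset \tau(\Omega) \subset \Omega .
\]
Assertions (i) and (ii) follow. So does (iii), by Lemma~\ref{l:chain}, its
first two inclusions being immediate from the definitions. Assertion (iv) is
contained in Corollary~\ref{c:stable}.

For (v), let $z \in \Sigma \cap \Fix(H)$ and fix $g \in G$. The countably many
equations
\[
x(k) = x(k') \qquad (k,k' \in gF,\ Hk = Hk')
\]
define tame cylinders. For every $n$, they are all satisfied by
$\tau^n(z) \in \Sigma_n \cap \Fix(H)$. By Proposition~\ref{p:compact}, they
have a solution $y_g \in \Omega$. Choose one representative $g$ in each double
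coset $HgF$ and set
\[
x(hgf) \coloneqq y_g(gf) \qquad (h \in H,\ f \in F).
\]
The equations above show that $x$ is well defined, and clearly $x \in \Fix(H)$.
On the coset $hgF$, it agrees with $hy_g \in \Omega$. Hence $x \in \Omega$ by
Lemma~\ref{l:splice}. \qed

\section{Proof of Theorem~\ref{t:singleton}}

The implication (a)$\implies$(b) is clear. Conversely, if $\Omega = \{z\}$,
then $z$ is fixed by $G$, so it is constant, say with value $a$. Thus
$\Omega = \Sigma(\{1_G\},\{a\})$, and Corollary~\ref{c:stable} gives
$\tau^n(\Sigma) = \{z\}$ for all large $n$. \qed

\section{Proof of Theorem~\ref{t:mixing}}
\label{s:mixing}

We first give two ways of finding a non-periodic configuration in $\Omega$.
Both rely on the following observation. If $x$ and $q$ are periodic and
$x(1_G) \neq q(1_G)$, then
\begin{equation}
\label{e:differ}
x(g) \neq q(g) \quad \text{for all $g$ in some finite index subgroup
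$N \subset G$,}
\end{equation}
namely the intersection of the stabilizers of $x$ and $q$.

\begin{lemma}
\label{l:not-fg}
If $G$ is not finitely generated and $\Omega$ has at least two elements, then
$\Omega$ contains a non-periodic configuration.
\end{lemma}

\begin{proof}
By $G$-invariance, there are $q,q' \in \Omega$ with $q(1_G) \neq q'(1_G)$. Let
$x$ agree with $q'$ on $F$ and with $q$ elsewhere. Then $x \in \Omega$ by
Lemma~\ref{l:splice}. If $x$ and $q$ were both periodic, \eqref{e:differ} would
give $N \subset F$. The finitely generated subgroup $F$ would then have finite
index, and $G$ would be finitely generated.
\end{proof}

\begin{lemma}
\label{l:fg}
If $G$ is finitely generated and some $p \in \Omega$ is isolated in none of the
sets $\Sigma_n$, then $\Omega$ contains a non-periodic configuration.
\end{lemma}

\begin{proof}
We may assume that $p$ is periodic. Let $S = S^{-1}$ be a finite generating set
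containing $1_G$. For each $n$, choose $y_n \in \Sigma_n \setminus \{p\}$ that
agrees with $p$ on $S^n$. Let $g_n$ be an element of least word length with
$y_n(g_n) \neq p(g_n)$. Its length $\ell_n$ exceeds $n$, and $y_n = p$ on
$S^{\ell_n - 1}$. As the orbit of $p$ is finite, there is a periodic
$q \in \Omega$ such that $g_n^{-1}p = q$ for infinitely many $n$. Consider the
test cylinder and the tame cylinders
\[
Q \coloneqq \{x : x(1_G) \neq q(1_G)\}, \qquad
C_r \coloneqq \bigcup_{h \in S^{r+1}} \{x : x = q \text{ on } hS^r\}
\quad (r \in \N).
\]

Let $n$ satisfy $g_n^{-1}p = q$. We claim that
\[
g_n^{-1}y_n \in Q \cap \Sigma_n \cap C_0 \cap \dots \cap C_n .
\]
Membership in $Q \cap \Sigma_n$ is clear. Given $r \leq n$, write
$g_n = vh^{-1}$ with $v \in S^{\ell_n - r - 1}$ and $h \in S^{r+1}$. Then
$g_nhS^r = vS^r \subset S^{\ell_n - 1}$, so $g_n^{-1}y_n = q$ on $hS^r$. This
proves the claim.

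Proposition~\ref{p:compact} now yields
$x \in Q \cap \Omega \cap \bigcap_r C_r$. Suppose that $x$ is periodic. Take
$N$ as in \eqref{e:differ} and $r$ so large that $NS^r = G$. Then $hS^r$ meets
$N$ for every $h \in G$, which contradicts $x \in C_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
The implications (a)$\implies$(b) and
(a)$\implies$(c)$\implies$(d)$\implies$(e) are immediate. We assume that $\tau$
is not nilpotent and show that (b) and (e) both fail.

Suppose that (b) holds, so that every orbit of $\tau$ is eventually equal to
some $z \in \Sigma$. For $g \in G$ and large $n$, we have
$gz = g\tau^n(z) = \tau^n(gz) = z$. Hence each set
\[
O_n \coloneqq \{x \in \Sigma : \tau^n(x) \neq z\}, \qquad n \geq 1,
\]
is $G$-invariant. It is also open in $\Sigma$ and nonempty. Since $\Sigma$ is
mixing and $G$ is infinite, $O_n$ is dense in $\Sigma$. We can therefore choose
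inductively cylinders $C_1 \supset C_2 \supset \cdots$, each prescribing the
values at finitely many elements of $G$, such that
$\varnothing \neq C_n \cap \Sigma \subset O_n$. These cylinders are tame, so
Proposition~\ref{p:compact} gives a point of $\Sigma \cap \bigcap_n C_n$. Its
orbit never reaches $z$, a contradiction.

We turn to (e). The set $\Omega$ is nonempty by Theorem~\ref{t:limit}(v), and
so it has at least two elements by Theorem~\ref{t:singleton}. If $G$ is not
finitely generated, Lemma~\ref{l:not-fg} shows that (e) fails. Otherwise, pick
$p \in \Omega$. Each $\Sigma_n$ is mixing, being a continuous equivariant image
of $\Sigma$, and $\Sigma_n \setminus \{p\}$ is nonempty and open in $\Sigma_n$.
If $\{p\}$ were open in $\Sigma_n$ too, mixing would give both $gp = p$ and
$gp \neq p$ for all but finitely many $g$. This is absurd because $G$ is
infinite. Thus Lemma~\ref{l:fg} applies, and (e) fails.
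\end{proof}

\section{Counter-examples}

The first example shows that, under (H1), constructibility cannot be omitted
from the definition of a test cylinder or from Corollary~\ref{c:stable}.

\begin{example}
Let $G$ be any group and let $\Sigma \coloneqq A^G$ with $A \coloneqq \C^2$.
Let $\tau$ apply the map $f(s,t) \coloneqq (s+1,st)$ at every element of $G$.
Since $f^n(s,t) = (s+n,\, s(s+1)\cdots(s+n-1)\,t)$, we have
\[
f^n(A) = \C^2 \setminus \bigl(\{1,\dots,n\} \times (\C \setminus \{0\})\bigr).
\]
Thus $\Omega(\tau) = \Sigma(\{1_G\},\Omega(f))$ is of finite type, whereas the
sets $\tau^n(\Sigma) = f^n(A)^G$ decrease strictly.
\end{example}

The second example shows that mixing cannot simply be dropped from
Theorem~\ref{t:mixing}.

\begin{example}
Let $G \coloneqq \Z$ and let $V$ consist of two points. The equation
$x(0) = x(1)$ defines an algebraic subshift of finite type $\Sigma$, which
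consists of the two constant configurations. The identity map of $\Sigma$
satisfies (c), (d), and (e), but it is not nilpotent.
\end{example}

\end{document}
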